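\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\usepackage[a4paper,margin=2.4cm]{geometry}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[1]{\langle#1\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[A short existence proof for $t$-graphs]{A short existence proof for $t$-graphs of prescribed mean curvature in Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
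\subjclass{53A10, 35J93, 53C17}
\keywords{Prescribed mean curvature, Heisenberg group, extremal domain}

\begin{document}

\begin{abstract}
Pozuelo and Verzellesi showed that Giusti's perimeter condition characterizes the bounded Lipschitz domains which carry a classical $t$-graph of prescribed mean curvature in a Riemannian Heisenberg group. We give a short proof of their theorem. Solutions are obtained as $C^2_{loc}$ limits of smooth periodic functions, and extremal and non-extremal domains are treated by the same argument. Neither $BV$ minimizers, nor the regularity theory of minimal boundaries, nor generalized solutions are needed. The existence part holds on every bounded open set.
\end{abstract}

\maketitle

\section{Introduction}

The solvability of the Euclidean prescribed mean curvature equation
\begin{equation}\tag{PMC}\label{PMC}
\divv\left(\frac{Du}{\sqrt{1+|Du|^2}}\right)=H
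\end{equation}
in a bounded domain $\Om$ depends on the geometry of $\Om$. For arbitrary Dirichlet data, the relevant quantity is the mean curvature of $\partial\Om$ (cf. \cite{Serrin}). If no boundary values are assigned, the obstruction is of isoperimetric type. Giusti (cf. \cite{Giusti78}) proved that, in a Lipschitz domain, a solution exists exactly when
\begin{equation}\tag{*}\label{Giusti}
\left|\int_E H\,dz\right|<P(E)\qquad\text{for every measurable $E\subseteq\Om$ with $0<|E|<|\Om|$,}
\end{equation}
where $P$ is the Euclidean perimeter. His proof distinguishes two cases. If the strict inequality also holds for $E=\Om$, the domain is \emph{non-extremal}, and a solution is found by minimization in $BV$ (cf. \cite{Giaquinta}). Otherwise $\Om$ is \emph{extremal}, the functional loses coercivity, and one resorts to the generalized solutions of Miranda (cf. \cite{Miranda}), which may take the values $\pm\infty$. Leonardi and Saracco (cf. \cite{LS}) extended this scheme to weakly regular domains.

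Consider now the Heisenberg group $\mathbb H^n$, with coordinates $(z,t)=(x,y,t)\in\rr^{2n+1}$. For $\eps\neq0$, endow it with the Riemannian metric for which the vector fields $\partial_{x_i}+y_i\partial_t$, $\partial_{y_i}-x_i\partial_t$ and $\eps\partial_t$ are orthonormal. The counterpart of \eqref{PMC} for a \emph{$t$-graph} $\{t=u(z)\}$ is
\begin{equation}\tag{$\eps$-PMC}\label{pmc}
\divv\left(\frac{Du+X}{\sqrt{\eps^2+|Du+X|^2}}\right)=H,
\end{equation}
with $X(x,y)=(-y,x)$. Its Dirichlet problem is studied in \cite{GPPV,PV}. The purpose of this note is to give a simple proof of the main theorem of Pozuelo and Verzellesi \cite{PV}.

\begin{theorem}\label{thm:main}
Let $\eps\neq0$ and $\gamma\in(0,1)$. Suppose that $\Om\subseteq\rr^{2n}$ is a bounded Lipschitz domain and that $H\in\lip(\Om)\cap C^{1,\gamma}_{loc}(\Om)$. Then \eqref{pmc} has a solution $u\in C^2(\Om)$ if and only if \eqref{Giusti} holds. Every such solution belongs to $C^{k+2,\gamma}_{loc}(\Om)$ when $H\in C^{k,\gamma}_{loc}(\Om)$, $k\geq1$, and is smooth when $H$ is smooth.
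\end{theorem}

The only earlier proof known to us is that of \cite{PV}, which follows Giusti's scheme. A $BV$ minimizer is shown to be locally Lipschitz by means of the partial regularity of anisotropic almost-minimal boundaries, a strong maximum principle for intrinsic graphs, the Dirichlet problem in small balls and an interior gradient estimate. Extremal domains then require a second limit, taken among generalized solutions. Of these tools we keep only the gradient estimate, which we prove again. Our argument has three steps.
\begin{itemize}
\item We place $\Om$ in a flat torus and add a term $c_ju$, with $c_j>0$, to the right-hand side. The new equation has no boundary condition and is solved by the continuity method (cf. Proposition \ref{prop:periodic}). The coefficient $c_j$ tends to zero locally in $\Om$, but is so large near $\partial\Om$ that the solution $u_j$ satisfies $|u_j|\leq1$ outside $\Om$.
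\item Condition \eqref{Giusti} therefore applies to the level sets of $u_j$ at heights $|t|>1$. One integration by parts bounds the integral in $t$ of their \emph{deficit}
\[
\D(E)=P(E)-\left|\int_EH\,dz\right|
\]
independently of $j$ (cf. Proposition \ref{prop:energy}).
\item If $t$ lies well between two values taken by $u_j$ on a compact set $K\subseteq\Om$, then both $\{u_j>t\}$ and $\{u_j<t\}$ occupy a definite volume in $\Om$. The deficit at height $t$ is then bounded away from zero. Hence such heights fill an interval of bounded length, that is, the oscillation of $u_j$ on $K$ is bounded (cf. Proposition \ref{prop:osc}). The gradient estimate then yields compactness in $C^2_{loc}(\Om)$, up to additive constants.
\end{itemize}
The value of $\D(\Om)$ never enters, so extremal domains need no separate treatment. The regularity of $\partial\Om$ and the special form of $X$ do not enter either, and we obtain the following more general statement.

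\begin{theorem}\label{thm:general}
Let $m\geq2$, $\eps\neq0$ and $X\in C^\infty(\rr^m,\rr^m)$. Let $\Om\subseteq\rr^m$ be a bounded open set, and let $H\in L^\infty(\Om)\cap\lip_{loc}(\Om)$ satisfy \eqref{Giusti}. Then \eqref{pmc} has a solution $u\in C^2(\Om)$.
\end{theorem}

Several ingredients are borrowed. Regularization by a zero order term is the device used by Schoen and Yau for Jang's equation (cf. \cite{SY}, and cf. \cite{Zhou} for prescribed mean curvature graphs). The gradient estimate is a variant of \cite[Theorem 1.2]{PV}, and is proved by the method of Korevaar and Simon (cf. \cite{Korevaar,KS}, and cf. \cite{DLR} for Killing graphs). A short matrix computation takes the place of the Riemannian computations of \cite{PV}. Lemma \ref{lem:density} is a form of the classical volume density estimate for subgraphs (cf. \cite{Giusti84}), obtained by De Giorgi's truncation method. The use of \eqref{Giusti} through the coarea formula, and compactness arguments like that of Lemma \ref{lem:gap}, go back to \cite{Giaquinta,Giusti78}. What we add is the choice of the approximating problem and the direct oscillation estimate.

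Section \ref{sec:prel} collects the notation and the textbook facts that we quote. Section \ref{sec:interior} contains the two interior estimates. Theorems \ref{thm:main} and \ref{thm:general} are proved in Section \ref{sec:existence}. The computation behind the gradient estimate is carried out in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We work in $\rr^m$, $m\geq2$, and $X$ is any smooth vector field. Replacing $(u,X)$ with $(u/|\eps|,X/|\eps|)$, we assume from now on that $\eps=1$. The Jacobian matrix of a vector field $V$ is $DV=(D_jV_i)_{ij}$, and $|A|$ is the Hilbert--Schmidt norm of a matrix $A$. Given a function $u$ of class $C^2$, we set
\[
p=Du+X,\qquad W=\sqrt{1+|p|^2},\qquad\nu=\frac pW,\qquad G=I-\nu\otimes\nu,\qquad\M u=\divv\nu,
\]
so that \eqref{pmc} reads $\M u=H$. Notice that $|\nu|<1$ and $W^{-2}I\leq G\leq I$. Differentiation gives
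\begin{equation}\label{eq:basic}
DW=(Dp)^T\nu,\qquad D\nu=\frac{G\,Dp}{W},\qquad\M u=\frac{\tr\big(G(D^2u+DX)\big)}{W}.
\end{equation}
Moreover $\ip{\nu,p}=W-W^{-1}\geq|p|-1$, whence
\begin{equation}\label{eq:coercive}
\ip{\nu,Du}\geq|Du|-1-2|X|.
\end{equation}
Finally, $\M u$ changes sign when $(u,X)$ is replaced with $(-u,-X)$.

\subsection{Elliptic regularity}
Where $Du$ is bounded, $\M$ is uniformly elliptic and the classical theory applies.

\begin{proposition}\label{prop:elliptic}
The following statements hold.
\begin{itemize}
\item[(i)] If $u$ is smooth on $B=B(z_0,r)$, then $\|u\|_{C^{2,1/2}(B(z_0,r/2))}$ is bounded in terms of $m$, $r$ and upper bounds for $\|u\|_{C^1(B)}$, $\|\M u\|_{C^1(B)}$ and $\|X\|_{C^2(B)}$.
\item[(ii)] Let $u\in C^2(U)$ solve $\M u=h+cu$ in an open set $U$, where $c$ is smooth and $h\in C^{k,\gamma}_{loc}(U)$ for some $k\geq0$ and $\gamma\in(0,1)$. Then $u\in C^{k+2,\gamma}_{loc}(U)$.
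\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{eq:basic}, $u$ solves the linear equation $\tr(GD^2u)=W\M u-\tr(G\,DX)$. In (i), the interior H\"older estimate for the gradient \cite[Theorem 13.1]{GT} bounds $G$ and $W$ in some H\"older norm on a smaller ball, and we apply the interior Schauder estimate \cite[Corollary 6.3]{GT} twice. In (ii), $G$ and $W$ are as regular as $Du$, and we apply \cite[Theorem 6.17]{GT} repeatedly.
\end{proof}

\subsection{Sets of finite perimeter}
We write $P(E;U)$ for the perimeter of $E$ in an open set $U$, and $P(E)=P(E;\rr^m)$. We use the following standard facts (cf. \cite{Giusti84,Maggi}).
\begin{itemize}
\item The total variation in an open set is lower semicontinuous under $L^1$ convergence. A function with zero variation in a connected open set is constant there.
\item A sequence of subsets of a ball with bounded perimeters has a subsequence whose characteristic functions converge in $L^1$ to a characteristic function.
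\item A compactly supported Lipschitz function $v$ satisfies the coarea formula $\int|Dv|\,dz=\int_\rr P(\{v>t\})\,dt$ and the Sobolev inequality $\|v\|_{L^{m/(m-1)}}\leq C(m)\|Dv\|_{L^1}$.
\end{itemize}

\begin{lemma}\label{lem:gap}
Let $\Om$ be bounded and open, and let $H\in L^\infty(\Om)$ satisfy \eqref{Giusti}. For every $a>0$ there is $\kappa>0$ such that $\D(E)\geq\kappa$ for all measurable $E\subseteq\Om$ with $a\leq|E|\leq|\Om|-a$.
\end{lemma}

\begin{proof}
Otherwise there are such sets $E_k$ with $\D(E_k)\to0$. Their perimeters are bounded, so a subsequence converges in $L^1$ to a set $E\subseteq\Om$ with $a\leq|E|\leq|\Om|-a$. By lower semicontinuity $\D(E)\leq0$, against \eqref{Giusti}.
\end{proof}

The next lemma is well known (cf. \cite{Schmidt} for more general domains). It is needed only for the necessity of \eqref{Giusti}.

\begin{lemma}\label{lem:inner}
Let $\Om$ be a bounded Lipschitz domain, and let $E\subseteq\Om$ have finite perimeter. There are $\phi_k\in C_c^\infty(\Om)$ such that $\phi_k\to\chi_E$ in $L^1$ and $\limsup_k\int|D\phi_k|\,dz\leq P(E)$.
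\end{lemma}

\begin{proof}
Since $\partial\Om$ is locally a Lipschitz graph, there are finitely many vectors $e_i$ and non-negative functions $\eta_i\in C_c^\infty(\rr^m)$ such that $\sum_i\eta_i=1$ near $\overline\Om$ and $(\overline\Om\cap\supp\eta_i)+\tau e_i\subseteq\Om$ for all small $\tau>0$. For large $k$, let $\rho_{i,k}$ be a non-negative mollifier centered at $e_i/k$, whose radius is less than $1/k$ and so small that $\rho_{i,k}*(\eta_i\chi_E)\in C_c^\infty(\Om)$. Then $\phi_k=\sum_i\rho_{i,k}*(\eta_i\chi_E)$ tends to $\chi_E$ in $L^1$, and
\[
D\phi_k=\sum_i\rho_{i,k}*(\eta_iD\chi_E)+\sum_i\rho_{i,k}*(\chi_ED\eta_i).
\]
The first sum has $L^1$ norm at most $P(E)$. The second tends in $L^1$ to $\chi_E\sum_iD\eta_i=0$.
\end{proof}

\section{Interior estimates}\label{sec:interior}

In this section $B=B(z_0,r)$, $u\in C^\infty(\overline B)$ and $f=\M u$.

\subsection{The gradient estimate}
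Let $R=DX-(DX)^T$, and let $\divv R$ be the vector with components $\sum_iD_iR_{ij}$. We introduce the linear elliptic operator
\[
L\phi=\tr(GD^2\phi)-\ip{b,D\phi},\qquad\text{where}\quad b=f\nu+\frac{2R\nu}{W}.
\]
As we check in Section \ref{sec:proofs},
\begin{align}
Lu&=\frac fW-\tr(G\,DX)+\ip{b,X},\label{eq:Lu}\\
W\,L\Big(\frac1W\Big)&\leq|R|^2+|\divv R|-\ip{Df,\nu}.\label{eq:LW}
\end{align}

\begin{theorem}[Gradient estimate]\label{thm:gradient}
Assume that $\|X\|_{C^2(B)}\leq\Lambda$, that $\osc_Bu\leq\Lambda$, and that $|f|\leq\Lambda$ and $\ip{Df,\nu}\geq-\Lambda$ in $B$. Then $|Du(z_0)|\leq C(m,r,\Lambda)$.
\end{theorem}

\begin{proof}
Set
\[
\phi(z)=u(z)-u(z_0)+1-(\Lambda+2)\frac{|z-z_0|^2}{r^2}.
\]
Then $\phi(z_0)=1$, $\phi\leq\Lambda+1$ in $B$ and $\phi<0$ on $\partial B$. By \eqref{eq:Lu} and \eqref{eq:LW}, there is $C=C(m,r,\Lambda)>0$ such that
\[
|L\phi|\leq C,\qquad L(1/W)\leq C/W,\qquad W\leq|D\phi|+C\qquad\text{in }B.
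\]
Fix $\beta>0$ with $C(\beta+1)\leq\beta^2/4$, and let $\eta=e^{\beta\phi}-1$. The function $\eta W$ is positive at $z_0$ and negative on $\partial B$, so it attains its maximum $M>0$ at some $z_1\in B$. Thus $\eta-M/W\leq0$ in $B$, with equality at $z_1$. At this point, using $G\geq W^{-2}I$, we get
\[
e^{\beta\phi}\left(\beta^2\frac{|D\phi|^2}{W^2}-C\beta\right)\leq L\eta\leq M\,L\Big(\frac1W\Big)\leq\frac{CM}{W}=C\eta\leq Ce^{\beta\phi}.
\]
By the choice of $\beta$, it follows that $|D\phi|\leq W/2$ at $z_1$, and so $W(z_1)\leq2C$. Therefore
\[
(e^\beta-1)W(z_0)\leq M\leq2Ce^{\beta(\Lambda+1)}.
\]
Since $|Du|\leq W+|X|$, the proof is complete.
\end{proof}

We shall apply Theorem \ref{thm:gradient} to $f=h+cu$ with $c\geq0$. In this case \eqref{eq:coercive} gives
\begin{equation}\label{eq:Df}
\ip{Df,\nu}\geq-|Dh|-|u||Dc|-c(1+2|X|).
\end{equation}

\subsection{The density estimate}
The following bound requires no control on the size of $u$.

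\begin{lemma}\label{lem:density}
Assume that $r\leq1$, and that $|X|\leq\Lambda$ and $|f|\leq\Lambda$ in $B$. There is $\theta=\theta(m,\Lambda)>0$ such that
\[
|B\cap\{u>u(z_0)-r\}|\geq\theta r^m\qquad\text{and}\qquad|B\cap\{u<u(z_0)+r\}|\geq\theta r^m.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the first inequality. Adding a constant to $u$, we assume that $u(z_0)=r$. For $z\in B$ and $s\in[0,r]$, set
\[
v(z)=\min\{u(z),\,r-|z-z_0|\},\qquad\mu(s)=|\{v>s\}|,\qquad g(s)=\int_B(v-s)^+dz=\int_s^r\mu(\tau)\,d\tau.
\]
Since $v(z_0)=r$, we have $g>0$ on $[0,r)$. At almost every point, either $Dv=Du$ or $|Dv|=1$. In both cases $|Dv|\leq\ip{\nu,Dv}+2+2\Lambda$, by \eqref{eq:coercive} and $|\nu|<1$ respectively. For $s\in(0,r)$, the Lipschitz function $(v-s)^+$ has compact support in $B$ and is at most $1$. Integrating by parts, we obtain
\[
\int_B|D(v-s)^+|\,dz\leq-\int_Bf\,(v-s)^+dz+(2+2\Lambda)\mu(s)\leq(2+3\Lambda)\mu(s).
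\]
The inequalities of H\"older and Sobolev now give $g\leq C\mu^{1+1/m}$, with $C=C(m,\Lambda)$. As $g'=-\mu$ almost everywhere, this means that $-(g^{1/(m+1)})'\geq\delta$ almost everywhere on $(0,r)$, for some $\delta=\delta(m,\Lambda)>0$. Hence
\[
(\delta r)^{m+1}\leq g(0)\leq r\mu(0)=r\,|B\cap\{u>0\}|.\qedhere
\]
\end{proof}

\section{Existence and regularity of $t$-graphs}\label{sec:existence}

\subsection{The periodic problem}
Let $\mathbb T$ be the flat torus obtained by identifying the opposite faces of a cube $Q\subseteq\rr^m$. We regard functions on $\mathbb T$ as periodic functions on $\rr^m$.

\begin{proposition}\label{prop:periodic}
Let $X$, $h$, $c$ and $\psi$ be smooth on $\mathbb T$. Assume that $c>0$ and
\begin{equation}\label{eq:barrier}
c\psi\geq|h|+\sqrt m\,\big(|D^2\psi|+|DX|\big).
\end{equation}
Then $\M u=h+cu$ has a solution $u\in C^\infty(\mathbb T)$ with $|u|\leq\psi$.
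\end{proposition}

\begin{proof}
For $\sigma\in[0,1]$, let $\M_\sigma$ be the operator associated with $\sigma X$, and consider the equation
\begin{equation}\label{eq:sigma}
\M_\sigma u=\sigma h+cu,\qquad u\in C^{2,1/2}(\mathbb T).
\end{equation}
Its solutions are smooth by Proposition \ref{prop:elliptic}(ii). At a maximum point of $u-\psi$ we have $D^2u\leq D^2\psi$, so that \eqref{eq:basic}, $|G|\leq\sqrt m$ and \eqref{eq:barrier} give
\[
cu=\M_\sigma u-\sigma h\leq\frac{\tr\big(G(D^2\psi+\sigma DX)\big)}{W}+|h|\leq c\psi.
\]
Hence $u\leq\psi$ on $\mathbb T$, and by symmetry $|u|\leq\psi$. Theorem \ref{thm:gradient} and \eqref{eq:Df} now bound $Du$, and Proposition \ref{prop:elliptic}(i) bounds $u$ in $C^{2,1/2}(\mathbb T)$, uniformly in $\sigma$. Thus the set of those $\sigma$ for which \eqref{eq:sigma} is solvable is closed. It contains $\sigma=0$, with $u=0$.

The linearization of \eqref{eq:sigma} at a solution is $v\mapsto\divv(W^{-1}GDv)-cv$. Since $c>0$, this is an isomorphism from $C^{2,1/2}(\mathbb T)$ onto $C^{0,1/2}(\mathbb T)$, by the maximum principle and linear Schauder theory. By the implicit function theorem the above set is also open in $[0,1]$, and so it contains $\sigma=1$.
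\end{proof}

\subsection{Approximate solutions}\label{sub:approx}
Let $\Om$, $X$ and $H$ be as in Theorem \ref{thm:general}. Fix an open cube $Q$ containing all points at distance at most $1$ from $\overline\Om$. After multiplication by a cut-off function equal to $1$ on $\Om$, we may assume that $X$ has compact support in $Q$. For $j\geq1$, let
\[
\Om_j=\{z\in\Om:\dist(z,\partial\Om)>1/j\},
\]
and choose $\zeta_j\in C_c^\infty(\Om)$ with $0\leq\zeta_j\leq1$ and $\zeta_j=1$ on $\Om_j$. Let $H_j$ be a mollification of $H\chi_\Om$, whose radius is less than $1/j$ and so small that $\|H_j-H\|_{L^1(\Om)}\leq1/j$. Then $|H_j|\leq\|H\|_\infty$, and $DH_j$ is bounded on each compact subset of $\Om$, uniformly in $j$.

We extend $X$, $\zeta_j$ and $H_j$ periodically from $Q$, and set
\[
\Lambda_0=\|H\|_\infty+\sqrt m\,(1+\|DX\|_\infty),\qquad\psi_j=1+j\zeta_j,\qquad c_j=\Lambda_0\,\frac{1+|D^2\psi_j|^2}{\psi_j}.
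\]
With these choices \eqref{eq:barrier} holds. Hence there is $u_j\in C^\infty(\mathbb T)$ such that
\begin{equation}\label{eq:uj}
\M u_j=H_j+c_ju_j,\qquad|u_j|\leq1+j\zeta_j.
\end{equation}
On $\Om_j$ the function $\psi_j$ is constant, and therefore
\begin{equation}\label{eq:inside}
c_j=\lambda_j:=\frac{\Lambda_0}{1+j}\qquad\text{and}\qquad|\M u_j|\leq2\Lambda_0\qquad\text{in }\Om_j.
\end{equation}
For $|t|>1$, we consider the level sets
\[
E_{j,t}=\Om\cap\{u_j>t\}\quad\text{if }t>1,\qquad E_{j,t}=\Om\cap\{u_j<t\}\quad\text{if }t<-1.
\]
By \eqref{eq:uj} they lie in a compact subset of $\Om$. In particular $|E_{j,t}|<|\Om|$, so that $\D(E_{j,t})\geq0$ by \eqref{Giusti}.

\begin{proposition}\label{prop:energy}
Let $v_j=(u_j-1)^+-(-u_j-1)^+$ and $C_0=1+(1+2\|X\|_\infty)|\Om|$. Then
\begin{equation}\label{eq:energy}
\int_{\{|t|>1\}}\D(E_{j,t})\,dt+\int_\Om c_jv_j^2\,dz\leq C_0.
\end{equation}
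\end{proposition}

\begin{proof}
By \eqref{eq:uj}, the restriction of $v_j$ to $\Om$ is Lipschitz, compactly supported and bounded by $j$. Let $\nu_j$ be the field $\nu$ associated with $u_j$. Testing \eqref{eq:uj} with $v_j$, we find
\[
\int_\Om\ip{\nu_j,Dv_j}\,dz+\int_\Om H_jv_j\,dz+\int_\Om c_ju_jv_j\,dz=0.
\]
Almost everywhere $Dv_j$ equals $Du_j$ or $0$, so \eqref{eq:coercive} gives $\ip{\nu_j,Dv_j}\geq|Dv_j|-1-2|X|$. Moreover $u_jv_j\geq v_j^2$ and $\int_\Om|H_j-H||v_j|\,dz\leq1$. Hence
\[
\int_\Om|Dv_j|\,dz+\int_\Om Hv_j\,dz+\int_\Om c_jv_j^2\,dz\leq C_0.
\]
By the coarea formula and Fubini's theorem, the first two integrals add up to
\[
\int_{\{|t|>1\}}\left(P(E_{j,t})+\frac{t}{|t|}\int_{E_{j,t}}H\,dz\right)dt\geq\int_{\{|t|>1\}}\D(E_{j,t})\,dt.\qedhere
\]
\end{proof}

\subsection{The oscillation estimate}
This is the step in which the strict inequality in \eqref{Giusti} is used.

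\begin{proposition}\label{prop:osc}
For every compact set $K\subseteq\Om$, the sequence $\osc_Ku_j$ is bounded.
\end{proposition}

\begin{proof}
Fix $r\in(0,1]$ with $2r<\dist(K,\partial\Om)$. It suffices to consider $j>1/r$, in which case $\overline{B(z,r)}\subseteq\Om_j$ for every $z\in K$. Let
\[
I_j=\Big\{t\in\rr\,:\,\min_Ku_j+r<t<\max_Ku_j-r,\ |t|>1\Big\}.
\]
In view of \eqref{eq:inside}, we can apply Lemma \ref{lem:density} at a maximum point and at a minimum point of $u_j|_K$. We obtain a number $a>0$, independent of $j$, such that
\[
|\Om\cap\{u_j>t\}|\geq a\qquad\text{and}\qquad|\Om\cap\{u_j<t\}|\geq a\qquad\text{for every }t\in I_j.
\]
These two sets are disjoint, and $E_{j,t}$ is one of them. Thus $a\leq|E_{j,t}|\leq|\Om|-a$, and Lemma \ref{lem:gap} yields $\D(E_{j,t})\geq\kappa$ for $t\in I_j$, with $\kappa>0$ independent of $j$. Since the integrands in \eqref{eq:energy} are non-negative, $\kappa|I_j|\leq C_0$. We conclude that
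\[
\osc_Ku_j\leq|I_j|+2r+2\leq\frac{C_0}{\kappa}+4.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Fix $z_*\in\Om$ and set $w_j=u_j-u_j(z_*)$. By Proposition \ref{prop:osc}, the functions $w_j$ are uniformly bounded on compact subsets of $\Om$. Each such subset is contained in $\Om_j$ for large $j$, and
\[
\M w_j=\M u_j=H_j+\lambda_ju_j\qquad\text{in }\Om_j.
\]
Since $\lambda_j$ is constant, \eqref{eq:Df} gives $\ip{D(\M u_j),\nu_j}\geq-|DH_j|-\Lambda_0(1+2|X|)$ in $\Om_j$. Together with \eqref{eq:inside}, this allows us to apply Theorem \ref{thm:gradient}, so $Dw_j=Du_j$ is locally uniformly bounded in $\Om$. The same is then true of $D(\M w_j)=DH_j+\lambda_jDu_j$. By Proposition \ref{prop:elliptic}(i) and the Ascoli--Arzel\`a theorem, a subsequence of $(w_j)_j$ converges in $C^2_{loc}(\Om)$ to a function $u$.

Finally, $|u_j|\leq1+|v_j|$ and \eqref{eq:energy} imply that
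\[
\|\lambda_ju_j\|_{L^2(\Om_j)}\leq\lambda_j|\Om|^{1/2}+(\lambda_jC_0)^{1/2}\longrightarrow0.
\]
Hence $\M w_j\to H$ in $L^1_{loc}(\Om)$. As $\M u$ and $H$ are continuous, $\M u=H$ in $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $H$ is bounded, so the sufficiency of \eqref{Giusti} is a special case of Theorem \ref{thm:general}. The regularity statements follow from Proposition \ref{prop:elliptic}(ii) with $c=0$.

Conversely, let $u\in C^2(\Om)$ solve $\M u=H$, and let $E\subseteq\Om$ be measurable with $0<|E|<|\Om|$. We may assume that $P(E)<\infty$. Since $\Om$ is connected, $P(E;U)>0$ for some open set $U\Subset\Om$. Let $\delta=1-\max_{\overline U}|\nu|>0$, and let $\phi_k$ be as in Lemma \ref{lem:inner}. Then
\[
\left|\int_\Om H\phi_k\,dz\right|=\left|\int_\Om\ip{\nu,D\phi_k}\,dz\right|\leq\int_\Om|D\phi_k|\,dz-\delta\int_U|D\phi_k|\,dz.
\]
Letting $k\to\infty$ and using lower semicontinuity in $U$, we obtain
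\[
\left|\int_EH\,dz\right|\leq P(E)-\delta P(E;U)<P(E).\qedhere
\]
\end{proof}

\section{Proofs of \eqref{eq:Lu} and \eqref{eq:LW}}\label{sec:proofs}

Set $A=Dp=D^2u+DX$ and $N=D\nu=GA/W$, so that $\tr N=f$ and $A-A^T=R$. Since $R$ is antisymmetric, $R\nu$ is orthogonal to $\nu$ and to $p$. In particular, $GR\nu=R\nu$.

\begin{proof}[Proof of \eqref{eq:Lu}]
By \eqref{eq:basic}, $\tr(GD^2u)=fW-\tr(G\,DX)$. Moreover,
\[
\ip{b,Du}=\ip{b,p}-\ip{b,X}=f\,(W-W^{-1})-\ip{b,X}.
\]
It suffices to subtract the second identity from the first.
\end{proof}

\begin{proof}[Proof of \eqref{eq:LW}]
Let $w=\log W$. By \eqref{eq:basic} we have $Dw=A^T\nu/W$, whence
\begin{equation}\label{eq:Nnu}
N\nu=\frac{G(A^T+R)\nu}{W}=GDw+\frac{R\nu}{W}.
\end{equation}
The product rule gives the divergence of the three vector fields in \eqref{eq:Nnu}:
\begin{align*}
\divv(N\nu)&=\tr(N^2)+\ip{Df,\nu},\\
\divv(GDw)&=\tr(GD^2w)-\ip{f\nu+N\nu,Dw},\\
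\divv\Big(\frac{R\nu}{W}\Big)&=\frac{\ip{\divv R,\nu}+\tr(RN)-\ip{R\nu,Dw}}{W}.
\end{align*}
We take the divergence of \eqref{eq:Nnu}, and use \eqref{eq:Nnu} once more to replace $N\nu$ in the second line. By the definition of $L$, the result is
\[
\tr(N^2)+\ip{Df,\nu}=Lw-\ip{GDw,Dw}+\frac{\ip{\divv R,\nu}+\tr(RN)}{W}.
\]
Since $W\,L(1/W)=e^wL(e^{-w})=\ip{GDw,Dw}-Lw$, this can be written as
\begin{equation}\label{eq:jacobi}
W\,L\Big(\frac1W\Big)=\frac{\tr(RN)}{W}-\tr(N^2)+\frac{\ip{\divv R,\nu}}{W}-\ip{Df,\nu}.
\end{equation}
It remains to bound the first two terms on the right. Let $S=G^{1/2}AG^{1/2}/W$, so that $N=G^{1/2}SG^{-1/2}$ and $S-S^T=G^{1/2}RG^{1/2}/W$. The eigenvalues of $G^{1/2}$ lie in $[W^{-1},1]$, and therefore
\[
|N|\leq W|S|,\qquad\tr(N^2)=\tr(S^2)=|S|^2-\tfrac12|S-S^T|^2\geq|S|^2-\tfrac12|R|^2.
\]
Consequently,
\[
\frac{\tr(RN)}{W}-\tr(N^2)\leq|R||S|-|S|^2+\tfrac12|R|^2\leq|R|^2,
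\]
and \eqref{eq:LW} follows from \eqref{eq:jacobi}.
\end{proof}

\end{document}
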